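\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HSL}{HSL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\cE}{\mathcal E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}

\title{The $F$-injective locus of an excellent ring is open}
\author{Claude}
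\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $F$-injective locus of every excellent ring of prime characteristic is open. More generally, Hartshorne--Speiser--Lyubeznik numbers are upper semicontinuous on every J-2 ring. We also show that Nagata's criterion fails for $F$-injectivity, and we give a criterion that replaces it.
\end{abstract}
\maketitle

\section{Introduction}

One expects a mildness condition on singularities that holds at a point to hold near that point. This can fail for general Noetherian rings \cite{Hoc73}, and the usual remedy is to assume excellence. For the regular, Cohen--Macaulay and Gorenstein properties, openness on excellent rings follows from \emph{Nagata's criterion}: the locus is open in $\Spec R$ as soon as every prime quotient $R/P$ has the property on a nonempty open set \cite[\S24]{Mat89}, \cite{GM78}.

The problem is harder for singularities defined by Frobenius, since the Frobenius map of an excellent ring need not be finite. Even a regular excellent ring can fail to have a nonzero map $F_*R\to R$ \cite{DM23}. Openness of the $F$-pure and strongly $F$-regular loci of excellent rings was established only recently, in work of Hochster--Yao \cite{HY25} and Lyu--Meng \cite{LM25}.

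Following Fedder \cite{Fed83}, a Noetherian local ring $(R,\m)$ of characteristic $p>0$ is \emph{$F$-injective} if Frobenius is injective on each $H^i_\m(R)$. The $F$-injective locus of a Noetherian ring $R$ is known to be open when
\begin{enumerate}[label=(\roman*)]
\item $R$ is $F$-finite \cite[Proposition 4.3]{Sch09}, \cite[Proposition 3.12]{QS17};
\item $R$ is essentially of finite type over a complete local ring \cite{Mur21};
\item $R$ is essentially of finite type over a local ring whose formal fibers are Cohen--Macaulay and geometrically $F$-injective \cite[Theorem B]{DM24}.
\end{enumerate}
In (i) one dualizes Frobenius to a map of finitely generated modules. The other cases are reduced to (i) by the gamma construction, which starts from a local base ring. Datta and Murayama \cite{DM24} also showed that openness can fail for locally excellent rings. The case of excellent rings was left open, and we settle it here.

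We work with a numerical refinement. The \emph{Hartshorne--Speiser--Lyubeznik number} $\HSL(R)$ of a local ring is the least $e\geq0$ such that $\ker F^e=\ker F^{e+1}$ on every $H^i_\m(R)$. It vanishes exactly when $R$ is $F$-injective. Recall that a Noetherian ring is \emph{J-2} if every algebra of finite type over it has open regular locus. Every quasi-excellent ring is J-2.

\begin{theorem}[Corollary \ref{cor.main}]\label{thm.A}
Let $R$ be a J-2 ring of characteristic $p>0$. The function $P\mapsto\HSL(R_P)$ on $\Spec R$ is upper semicontinuous and bounded. In particular, the $F$-injective locus of $R$ is open.
\end{theorem}

There is no assumption on formal fibers, catenarity, dualizing complexes or Krull dimension. For example, the theorem applies to all affinoid algebras over non-Archimedean fields of characteristic $p$. For earlier results on semicontinuity and boundedness of HSL numbers, which concern algebras over a field, see \cite{Mrr13,KMVZ}.

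Our method also identifies the right hypothesis. Say that a domain has a property \emph{generically} if it has that property after inverting one nonzero element.

\begin{theorem}[Corollary \ref{cor.criterion}]\label{thm.B}
Let $R$ be a Noetherian ring of characteristic $p>0$ whose prime quotients are generically Cohen--Macaulay. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every $R$-algebra of finite type has open $F$-injective locus.
\item Every domain that is a finite $R$-algebra is generically $F$-injective.
\item HSL numbers are upper semicontinuous on every $R$-algebra of finite type.
\end{enumerate}
\end{theorem}

It is not enough to test (b) on the prime quotients themselves.

\begin{theorem}[Proposition \ref{prop.ex1}]\label{thm.C}
For every prime $p$ there is a two-dimensional, locally excellent, Cohen--Macaulay domain of characteristic $p$ whose prime quotients are all generically regular, but whose $F$-injective locus is not open. Thus Nagata's criterion fails for $F$-injectivity.
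\end{theorem}

To prove Theorem \ref{thm.A} we fix a prime $P$ and compare $R_P$ with $R_Q$ for general $Q\supseteq P$. The comparison passes through the modules $H^i_P(R)$. These are not finitely generated, so we need a single localization after which they have filtrations with projective factors over $R/P$. This plan is due to Hochster and Yao \cite{HY25}, who build on \cite{HR76,Smi18}; their hypotheses were weakened in \cite[Appendix A]{LM25}. See also the generically Artinian modules of Hochster and Yao discussed in \cite{CH26}. In Section \ref{sec.construction} we prove the version we need directly, for an arbitrary Noetherian ring.

The main new step is in Section \ref{sec.frobenius}, where we control the kernel of Frobenius on these modules. We show that although $R/P\subseteq(R/P)^{1/p^e}$ may be an infinite extension, only finitely many finite subextensions affect the outcome.

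As an application, we obtain a global form of the uniform test exponents that were found for local rings by Katzman--Sharp \cite{KS06} and Huong--Quy \cite{HQ21}, and for Cohen--Macaulay affine algebras by Murru \cite{Mrr13}.

\begin{corollary}[Corollary \ref{cor.fte}]
Let $R$ be a J-2 ring of characteristic $p>0$. There is an integer $e$ such that $(I^F)^{[p^e]}=I^{[p^e]}$ for every ideal $I$ generated by a regular sequence.
\end{corollary}

\section{Preliminaries}

\subsection{Frobenius actions}
For $q=p^e$, an additive map $\varphi$ of $R$-modules is \emph{$q$-linear} if $\varphi(rm)=r^q\varphi(m)$. Its kernel is a submodule. If $F$ is a $p$-linear endomorphism of $H$, we write $\HSL(H)$ for the least $e$ with $\ker F^e=\ker F^{e+1}$. Then $F^e$ kills every element that is killed by some power of $F$. This number is finite when $H$ is an Artinian module over a Noetherian local ring \cite{HS77}, \cite[Proposition 4.4]{Lyu97}, \cite{Sha07}.

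We use the following facts from \cite[Proposition 3.3, Theorem 3.8, Theorem A and Corollary 3.5]{DM24}.

\begin{theorem}[Datta--Murayama]\label{thm.DM}
For Noetherian rings of characteristic $p$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $F$-injectivity localizes, and it descends along faithfully flat maps.
\item $F$-injectivity ascends along flat maps with geometrically regular fibers.
\item If $B$ is an $F$-injective domain, $a,b\in B$, and $b^q\in a^qB$ for some $q=p^e$, then $b\in aB$.
\end{enumerate}
\end{theorem}

\subsection{A localization lemma}
A module $H$ supported in $V(I)$ is \emph{$I$-cofinite} if $\Ext^j_R(R/I,H)$ is finitely generated for all $j$. We need two results about this notion.
\begin{itemize}
\item If $R$ is Noetherian local and $\dim R/I=1$, then each $H^i_I(R)$ is $I$-cofinite \cite[Theorem 1]{DeM97}.
\item A module $H$ supported in $V(I)$ is $I$-cofinite if $(0:_HI)$ has finite length \cite[Proposition 4.1]{Mel05}.
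\end{itemize}

\begin{lemma}\label{lem.localize}
If $P\subseteq Q$ are primes in a Noetherian ring $R$ of characteristic $p$, then $\HSL(R_P)\le\HSL(R_Q)$.
\end{lemma}
\begin{proof}
Using a saturated chain from $P$ to $Q$, we may assume that $(R,\m)$ is local, $Q=\m$, and $\dim R/P=1$. Put $e=\HSL(R)$ and $H=H^i_P(R)$, and choose $y\in\m\setminus P$. The rings $(R/P^t)_y$ are Artinian and local, so $H_y=H^i_{PR_P}(R_P)$. Let $H'=H/\Gamma_\m(H)$, which is the image of $H$ in $H_y$. The exact sequence $H^i_P(R)\to H^i_P(R_y)\to H^{i+1}_\m(R)$ gives an injection
\[
H_y/H'\hookrightarrow H^{i+1}_\m(R)
\]
that commutes with Frobenius.

Since $H$ is $P$-cofinite, $(0:_{\Gamma_\m(H)}P)$ has finite length. Hence $\Gamma_\m(H)$ is $P$-cofinite as well. The exact sequence
\[
\Hom_R(R/P,H)\to\Hom_R(R/P,H')\to\Ext^1_R(R/P,\Gamma_\m(H))
\]
shows that $M=(0:_{H'}P)$ is finitely generated.

Suppose that $\eta\in H_y$ satisfies $F^{e+1}\eta=0$ and $\zeta=F^e\eta\ne0$. For every $t$, the class of $\eta/y^t$ in $H_y/H'$ is killed by $F^{e+1}$, hence by $F^e$. Thus $\zeta/y^{tp^e}\in H'$ for all $t$. Choose $c\in R$ with $c\zeta\neq0$ and $Pc\zeta=0$. Then $c\zeta/y^{tp^e}\in M$ for all $t$, so $c\zeta\in\bigcap_ty^tM=0$. This is a contradiction.
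\end{proof}

\section{The construction}\label{sec.construction}

We construct filtrations on the modules $H^i_P(R)$. We begin with graded modules and then pass to filtered ones. The characteristic plays no role in this section.

\subsection{The base rings}
Fix a Noetherian ring $R$ and a prime $P=(x_1,\dots,x_r)$.
\begin{enumerate}
\item Set $A=R/P$ and $K=\Frac A$.
\item Set $S=A[X_1,\dots,X_r]$, with the standard grading.
\item For a graded $S$-module $N$, set $N^\vee=\bigoplus_d\Hom_A(N_d,A)$.
\item Set $E=S^\vee=\bigoplus_{\alpha\in\mathbb N^r}AX^{-\alpha}$.
\end{enumerate}
To \emph{shrink} is to invert one element of $R\setminus P$ in all the rings and modules under discussion. The properties defined below are preserved by shrinking. Homogeneous maps may have any degree, and torsion-free means torsion-free over $A$.

\subsection{Graded modules}

\begin{definition}
A graded $S$-module $N$ is \emph{admissible} if each $N_d$ is a finitely generated projective $A$-module and $N^\vee$ is a finitely generated $S$-module.
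\end{definition}

\begin{lemma}\label{lem.admissible}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item An admissible module $N$ is torsion-free and embeds in a finite direct sum of shifts of $E$. Graded submodules of $N\otimes_AK$ satisfy the descending chain condition. An extension of admissible modules is admissible.
\item If $u\colon N\to N'$ is a homogeneous map of admissible modules, then after shrinking $\ker u$, $\im u$ and $\coker u$ are admissible.
\item If $L$ is a finitely generated graded $S$-module, then after shrinking every $H^i_{S_+}(L)$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by dualizing, since $S$ is Noetherian and short exact sequences of projective $A$-modules split.

For (b), use generic freeness to make $\coker u^\vee$ free over $A$. In each degree, the kernel and image of $u^\vee$ are then direct summands. Therefore $\ker u$, $\im u$ and $\coker u$ are the graded duals of $\coker u^\vee$, $\im u^\vee$ and $\ker u^\vee$. The latter three modules are finitely generated over $S$ and have projective components.

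For (c), resolve $L$ by finitely generated graded free modules $G_\bullet$. The only nonzero local cohomology module of $S$ is $H^r_{S_+}(S)$, which is a shift of $E$. Hence $H^i_{S_+}(L)=H_{r-i}(H^r_{S_+}(G_\bullet))$. Only $0\le i\le r$ matters, so finitely many applications of (b) finish the proof.
\end{proof}

\subsection{Filtered modules}
A \emph{filtered module} is an $R$-module $H$ with a decreasing family of submodules $\Fil^dH$, $d\in\bZ$, whose union is $H$ and which satisfy $P\Fil^dH\subseteq\Fil^{d+1}H$. Then $\gr H$ is a graded $S$-module, with $X_j$ acting through $x_j$. A \emph{filtered map} is an $R$-linear map that preserves each $\Fil^d$.

\begin{definition}
A filtered module $H$ is \emph{good} if $\Fil^dH=0$ for $d\gg0$ and $\gr H$ is admissible.
\end{definition}

If $H$ is good, then each $\Fil^dH$ is finitely generated, $H$ is $P$-power torsion, and $H\to H_P$ is injective.

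Let $C$ be a bounded complex of filtered modules and filtered maps, with $\Fil^dC$ acyclic for $d\gg0$. Filter $H^i(C)$ by the images of the modules $H^i(\Fil^dC)$. The spectral sequence of $C$ has pages $\cE_t$, with
\[
\cE_0=\gr C\qquad\text{and}\qquad\cE_1^i=H^i(\gr C).
\]
Multiplication by $x_j$ is a chain map that raises the filtration by one. So each $\cE^i_t$ is a graded $S$-module, and the differential $\partial_t\colon\cE_t^i\to\cE_t^{i+1}$ is $S$-linear of degree $t$.

For $d\gg0$, replacing $C$ by $C/\Fil^dC$ changes neither the filtered cohomology nor the pages with $t\ge1$. The classical convergence theorem \cite[Theorem 5.5.1]{Wei94} therefore gives $\cE_\infty^i=\gr H^i(C)$.

\begin{lemma}\label{lem.spectral}
If every $H^i(\gr C)$ is admissible, then after shrinking every $H^i(C)$ is good.
\end{lemma}
\begin{proof}
Write $\cE_t=Z_t/B_t$ with $B_t\subseteq Z_t\subseteq\cE_1$, so that $Z_t/Z_{t+1}\cong\im\partial_t$. By Lemma \ref{lem.admissible}(a), the chain $Z_t\otimes_AK$ is constant from some $t_0$ on. Thus $\partial_t\otimes_AK=0$ for all $t\geq t_0$.

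Finitely many applications of Lemma \ref{lem.admissible}(b) make $\cE_{t_0}$ admissible. It is then torsion-free, so $\partial_{t_0}=0$ and $\cE_{t_0+1}=\cE_{t_0}$. This last step can be repeated with no further shrinking. Hence $\cE_\infty=\cE_{t_0}$ is admissible.
\end{proof}

\begin{corollary}\label{cor.kernels}
If $u\colon H\to H'$ is a filtered map of good modules, then after shrinking $\ker u$, $\coker u$ and $H/\ker u$ are good for the induced filtrations.
\end{corollary}
\begin{proof}
Apply Lemmas \ref{lem.admissible}(b) and \ref{lem.spectral} to the two-term complex $H\to H'$, and then to $\ker u\to H$.
\end{proof}

\subsection{The filtration on \texorpdfstring{$H^i_P(R)$}{local cohomology}}
Let $C$ be the \v Cech complex of $R$ on $x_1,\dots,x_r$. Its terms are sums of the rings $R_{x_I}$, where $x_I=\prod_{j\in I}x_j$. With the convention that $P^m=R$ for $m\le0$, put
\[
\Fil^dR_{x_I}=\bigcup_{t\geq0}x_I^{-t}P^{d+t|I|}.
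\]
This induces a filtration on $H^i_P(R)=H^i(C)$.

\begin{proposition}\label{prop.good}
After shrinking, every $H^i_P(R)$ is good. If $R$ has characteristic $p$, then Frobenius maps $\Fil^dH^i_P(R)$ into $\Fil^{pd}H^i_P(R)$.
\end{proposition}
\begin{proof}
Let $\mathcal R=\bigoplus_{d\in\bZ}P^dT^d\subseteq R[T^{\pm1}]$. Since localization is exact, $\Fil^dC$ is the degree $d$ part of the \v Cech complex of $\mathcal R$ on $x_1T,\dots,x_rT$. Likewise, $\gr C$ is the \v Cech complex of $\mathcal R/T^{-1}\mathcal R=\gr_PR$. So $H^i(\gr C)=H^i_{S_+}(\gr_PR)$, which is admissible after shrinking by Lemma \ref{lem.admissible}(c).

For $d\geq0$, the complex $\Fil^dC$ is unchanged if $\mathcal R$ is replaced by the Rees algebra $\mathcal R_{\ge0}$. The local cohomology of $\mathcal R_{\geq0}$ at its irrelevant ideal vanishes in large degrees, by Serre's theorem. Hence $\Fil^dC$ is acyclic for $d\gg0$, and Lemma \ref{lem.spectral} applies.

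The assertion about Frobenius already holds on each $R_{x_I}$.
\end{proof}

\section{Frobenius actions along a prime}\label{sec.frobenius}

From now on $R$ has characteristic $p$. In this section we assume the following two conditions on $A=R/P$.
\begin{enumerate}
\item[$(\mathrm C_P)$] The domain $A$ is generically Cohen--Macaulay.
\item[$(\mathrm I_P)$] For every $q=p^e$, every finite $A$-subalgebra $B\subseteq A^{1/q}$ is generically $F$-injective.
\end{enumerate}
Both conditions are preserved by shrinking. Every nonzero element of such a $B$ divides a nonzero element of $A$, so $B$ itself becomes $F$-injective after shrinking.

\subsection{The kernel of Frobenius}
Corollary \ref{cor.kernels} does not apply to $F^e\colon H\to F^e_*H$, because the graded pieces of the target need not be finitely generated over $A$. We therefore enlarge the class of possible targets.

\begin{definition}
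A graded $S$-module $N'$ is \emph{tame} if the following holds, and continues to hold after any shrinking. For every homogeneous map $u\colon N\to N'$ with $N$ admissible, one can shrink so that $\ker u$ is admissible and $\coker u$ is torsion-free.
\end{definition}

Tameness can be checked after shrinking. Taking $N=0$ shows that a tame module is torsion-free after shrinking.

\begin{lemma}\label{lem.tame}
Graded submodules of tame modules are tame, and so are extensions of tame modules. The cokernel of a homogeneous map from an admissible module to a tame module is tame.
\end{lemma}
\begin{proof}
Enlarging the target of a map preserves its kernel and enlarges its cokernel. This proves the first assertion.

Let $0\to N'\to N''\to N'''\to0$ be exact with tame ends, and let $v\colon N\to N''$ have admissible source. After shrinking, $N_0=\ker(N\to N''')$ is admissible. The induced map $v_0\colon N_0\to N'$ has the same kernel as $v$, and
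\[
0\to\coker v_0\to\coker v\to\coker(N\to N''')\to0
\]
is exact. Hence $N''$ is tame.

Finally, let $u\colon N_1\to N'$ have admissible source and tame target. By tameness and Lemma \ref{lem.admissible}(b), we may assume that $\im u$ is admissible. Let $v\colon N\to\coker u$ have admissible source; shift $N$ so that $v$ has degree zero. The fiber product $\widetilde N=N\times_{\coker u}N'$ is an extension of $N$ by $\im u$, so it is admissible. The projection $\widetilde N\to N'$ has the same kernel and cokernel as $v$. Hence $\coker u$ is tame.
\end{proof}

Fix $q=p^e$. For a graded $S$-module $N$ and $c\in\bZ$, let $N^{(c)}$ be the graded module with $N_{qd+c}$ in degree $d$, on which $s\in S$ acts as $s^q$.

\begin{lemma}\label{lem.pushforward}
If $N$ is admissible, then $N^{(c)}$ is tame.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem.admissible}(a) and \ref{lem.tame}, we may take $N=E$. Sorting the monomials $X^{-\alpha}$ by the class of $\alpha$ modulo $q$ writes $E^{(c)}$ as a finite direct sum of shifts of $E\otimes_AA^{1/q}$. So it suffices to show that this last module is tame.

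Let $u\colon N_1\to E\otimes_AA^{1/q}$ be homogeneous, with $N_1$ admissible. Write $u_0(m)\in A^{1/q}$ for the coefficient of $X^0$ in $u(m)$. The map $u_0$ vanishes on all but one component of $N_1$, so its image generates a finite $A$-subalgebra $B\subseteq A^{1/q}$. The coefficient of $X^{-\alpha}$ in $u(m)$ is $u_0(X^\alpha m)$. Hence $u$ takes values in $E\otimes_AB$.

Shrink so that $B$ is $A$-free and $F$-injective. Then $E\otimes_AB$ is admissible, so after shrinking again $\ker u$ and $(E\otimes_AB)/\im u$ are admissible. It remains to see that $A^{1/q}/B$ is torsion-free. Suppose that $z\in A^{1/q}$, $0\ne a\in A$, and $az=b\in B$. Then $b^q=a^qz^q\in a^qB$. By Theorem \ref{thm.DM}(c) we get $b\in aB$, so $z\in B$.
\end{proof}

\begin{proposition}\label{prop.kernel}
Let $H$ be good, and let $\varphi\colon H\to H$ be $q$-linear with $\varphi(\Fil^dH)\subseteq\Fil^{qd}H$ for all $d$. After shrinking, $\ker\varphi$ and $H/\ker\varphi$ are good.
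\end{proposition}
\begin{proof}
Filter $F^e_*H$ by $\Fil^d(F^e_*H)=F^e_*(\Fil^{qd}H)$. Then $\varphi\colon H\to F^e_*H$ is a filtered map. The module $\gr(F^e_*H)$ has a finite filtration with factors $(\gr H)^{(c)}$ for $0\le c<q$. It is therefore tame, by Lemmas \ref{lem.tame} and \ref{lem.pushforward}.

Consider the spectral sequence of the two-term complex $H\to F^e_*H$. Here $\cE_0^0$ is admissible and $\cE_0^1$ is tame, and
\[
\cE_{t+1}^0=\ker\partial_t,\qquad\cE_{t+1}^1=\coker\partial_t.
\]
By induction and Lemma \ref{lem.tame}, for any fixed $t$ we can shrink so that $\cE_t^0$ is admissible and $\cE_t^1$ is tame.

The descending chain $\cE^0_t\otimes_AK$ in $\gr H\otimes_AK$ is constant from some $t_0$ on. Shrink so that $\cE_{t_0}^0$ is admissible and $\cE_{t_0}^1$ is torsion-free. As in Lemma \ref{lem.spectral}, it follows that $\partial_t=0$ for all $t\geq t_0$. So $\gr(\ker\varphi)=\cE^0_{t_0}$ is admissible, and $\ker\varphi$ is good. The quotient is then good after shrinking, by Corollary \ref{cor.kernels}.
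\end{proof}

\subsection{Cohomology at a larger prime}
Shrink so that $A$ is Cohen--Macaulay. For each prime $Q\supseteq P$, choose $y=y_1,\dots,y_n\in R$ lifting a system of parameters of $A_Q$, and put
\[
\Lambda_Q(M)=H^n_{(y)}(M_Q).
\]
This functor is right exact. A $p$-linear map $\varphi$ induces a $p$-linear map
\[
\Lambda_Q(\varphi)\colon[m/(y_1\cdots y_n)^t]\mapsto[\varphi(m)/(y_1\cdots y_n)^{pt}],
\]
compatibly with composition.

Call an $R$-module \emph{layered} if it is the union of an ascending chain of submodules, starting at $0$, whose factors are finitely generated projective $A$-modules. This is the free filterability of \cite{HY25}, with projective in place of free. If $H$ is good, then $H$ and all the quotients $H/\Fil^dH$ are layered.

\begin{lemma}\label{lem.Lambda}
Let $Q\supseteq P$ and $n=\dim A_Q$.
\begin{enumerate}[label=(\alph*)]
\item If $0\to M'\to M\to M''\to0$ is exact and $M''$ is layered, then the sequence remains exact after applying $\Lambda_Q$. If $M$ is layered and nonzero, then $\Lambda_Q(M)\neq0$.
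\item If every $H^i_P(R)$ is layered, then $H^{i+n}_{QR_Q}(R_Q)\cong\Lambda_Q(H^i_P(R))$ for all $i\in\bZ$, compatibly with Frobenius.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A_Q$ is Cohen--Macaulay, $H^j_{(y)}(M_Q)=0$ for $j\neq n$ when $M$ is a projective $A$-module. By extensions and direct limits, the same is true when $M$ is layered. This gives the first assertion of (a). For the second, apply the first to the inclusion in $M$ of the first nonzero term of its chain.

For (b), the \v Cech complex of $R_Q$ on $x_1,\dots,x_r,y_1,\dots,y_n$ is the total complex of a double complex on which Frobenius acts. Its spectral sequence
\[
H^j_{(y)}(H^i_P(R)_Q)\Rightarrow H^{i+j}_{QR_Q}(R_Q)
\]
is concentrated in $j=n$.
\end{proof}

\subsection{Frobenius actions on finitely generated modules}

\begin{proposition}\label{prop.finite}
Let $M$ and $M'$ be finitely generated $R$-modules with $PM=0$ and with $M'$ killed by a power of $P$. Let $\varphi\colon M\to M'$ be an injective $p$-linear map. After shrinking, $\Lambda_Q(\varphi)$ is injective for every $Q\supseteq P$.
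\end{proposition}
\begin{proof}
After shrinking, $M'$ has a finite filtration by submodules $M'_j$ with all factors isomorphic to $A$. Put $M_j=\varphi^{-1}(M'_j)$, and shrink so that the $A$-modules $M_j/M_{j-1}$ are free. The induced maps $M_j/M_{j-1}\to M'_j/M'_{j-1}$ are injective. By Lemma \ref{lem.Lambda}(a) and induction on $j$, it suffices to treat these maps. So we may assume that
\[
\varphi\colon A^m\to A,\qquad(a_1,\dots,a_m)\mapsto\sum_la_l^pb_l,
\]
for some $b_1,\dots,b_m\in A$.

Let $B=A[b_1^{1/p},\dots,b_m^{1/p}]\subseteq A^{1/p}$, and let $\iota\colon A\to B$ be the inclusion. The $A$-linear map $\psi\colon A^m\to B$ given by $(a_l)\mapsto\sum a_lb_l^{1/p}$ satisfies
\[
F_B\circ\psi=\iota\circ\varphi .
\]
In particular, $\psi$ is injective. Shrink so that $\coker\psi$ is $A$-free and $B$ is $F$-injective. Then $\psi$ splits, so $\Lambda_Q(\psi)$ is injective.

The ring $B_Q$ is local and has $y$ as a system of parameters. So $\Lambda_Q(F_B)$ is the Frobenius action on its top local cohomology, and is injective. The displayed identity now shows that $\Lambda_Q(\varphi)$ is injective.
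\end{proof}

\section{The main theorem}

We now combine the results of the last two sections.

\begin{theorem}\label{thm.pointwise}
Let $P$ be a prime in a Noetherian ring $R$ of characteristic $p$, and suppose that $(\mathrm C_P)$ and $(\mathrm I_P)$ hold. There is an $f\in R\setminus P$ such that, for all primes $Q\supseteq P$ with $f\notin Q$,
\[
\HSL(R_Q)=\HSL(R_P)\quad\text{and}\quad\dim R_Q-\depth R_Q=\dim R_P-\depth R_P.
\]
\end{theorem}
\begin{proof}
Shrink so that $A$ is Cohen--Macaulay and every $H^i_P(R)$ is good (Proposition \ref{prop.good}). By Lemma \ref{lem.Lambda}, the degrees in which $R_Q$ has nonzero local cohomology are those for $R_P$, translated by $\dim A_Q$. This gives the second equality.

Put $e=\HSL(R_P)$ and fix $H=H^i_P(R)$; only $0\le i\le r$ matters. By Lemmas \ref{lem.localize} and \ref{lem.Lambda}(b), it suffices to shrink so that $\HSL(\Lambda_Q(H))\le e$ for all $Q\supseteq P$.

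Let $N=\ker(F^e\colon H\to H)$ and $\overline H=H/N$. By Proposition \ref{prop.kernel}, we may assume that $\overline H$ is good. Since $H\subseteq H_P$, we have $\ker F^{e+1}=N$. So Frobenius acts injectively on $\overline H$. The sequence
\[
\Lambda_Q(N)\to\Lambda_Q(H)\to\Lambda_Q(\overline H)\to0
\]
is exact, and $F^e$ kills its first term. It is therefore enough to prove the following.

\smallskip\noindent\textbf{Claim.} \emph{After shrinking, $F$ is injective on $\Lambda_Q(\overline H)$ for all $Q\supseteq P$.}

\smallskip\noindent\emph{Proof of claim.}
Consider the filtered map $(x_1,\dots,x_r)\colon\overline H\to\overline H^{\oplus r}$, whose kernel is $M=(0:_{\overline H}P)$. By Corollary \ref{cor.kernels}, we may assume that $M$, $\overline H/M$ and the cokernel are good. Two applications of Lemma \ref{lem.Lambda}(a) then show that
\[
0\to\Lambda_Q(M)\to\Lambda_Q(\overline H)\xrightarrow{(x_1,\dots,x_r)}\Lambda_Q(\overline H)^{\oplus r}
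\]
is exact. That is, $\Lambda_Q(M)$ is the submodule of $\Lambda_Q(\overline H)$ killed by $P$.

The $R_P$-module $M_P$ is Artinian and killed by $P$, so it has finite length. A nonzero projective $A$-module has positive rank, so only finitely many components of $\gr M$ are nonzero. Thus $M$ is finitely generated, and $F(M)\subseteq M'=\Fil^d\overline H$ for some $d$.

By Proposition \ref{prop.finite}, we can shrink so that $F\colon\Lambda_Q(M)\to\Lambda_Q(M')$ is injective for all $Q\supseteq P$. Also $\Lambda_Q(M')\to\Lambda_Q(\overline H)$ is injective, because $\overline H/M'$ is layered. So the kernel of $F$ on $\Lambda_Q(\overline H)$ has no nonzero element killed by $P$. This kernel is a $P$-power torsion module, so it is zero. This proves the claim, and with it the theorem.
\end{proof}

\begin{corollary}\label{cor.main}
Let $R$ be a Noetherian ring of characteristic $p$ that satisfies $(\mathrm C_P)$ and $(\mathrm I_P)$ at every prime $P$; for instance, let $R$ be J-2. Then for every $e$ the set
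\[
U_e=\{P\in\Spec R\mid\HSL(R_P)\le e\}
\]
is open, and $U_e=\Spec R$ for $e\gg0$. In particular, the $F$-injective locus $U_0$ is open.
\end{corollary}
\begin{proof}
If $R$ is J-2, then every domain finite over $R$ is generically regular, so the two conditions hold.

The set $U_e$ is stable under generization by Lemma \ref{lem.localize}. For each $P\in U_e$, it contains a nonempty open subset of $V(P)$ by Theorem \ref{thm.pointwise}. These two properties imply that $U_e$ is open \cite[Theorem 24.2]{Mat89}. The sets $U_e$ form an increasing cover of the quasi-compact space $\Spec R$, so one of them is the whole space.
\end{proof}

\section{Corollaries}

\begin{corollary}\label{cor.criterion}
Theorem \ref{thm.B} holds.
\end{corollary}
\begin{proof}
Clearly (c) implies (a). Also (a) implies (b), since a field is $F$-injective.

Assume (b). By Corollary \ref{cor.main}, it suffices to show that every domain $A'$ of finite type over $R$ is generically Cohen--Macaulay and $F$-injective. Let $A$ be the image of $R$ in $A'$, and let $K\subseteq K'$ be the fraction fields. There is a finite purely inseparable extension $L/K$ such that the compositum $K'L$ is separable over $L$ \cite[Tag 04KM]{Stacks}. Choose a finite $A$-subalgebra $B\subseteq L$ with fraction field $L$, and put $B'=A'[B]\subseteq K'L$.

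The ring $B$ is generically $F$-injective by (b). It is generically free over $A$, hence generically Cohen--Macaulay. The map $B\to B'$ is generically smooth, so $B'$ generically has both properties, by Theorem \ref{thm.DM}(b). Finally, $B'$ is finite and generically free over $A'$. Both properties therefore descend to a nonempty open subset of $\Spec A'$, by Theorem \ref{thm.DM}(a).
\end{proof}

Recall that the Frobenius closure $I^F$ of an ideal $I$ consists of the elements $a$ such that $a^{p^e}\in I^{[p^e]}$ for some $e$.

\begin{corollary}\label{cor.fte}
Let $R$ be as in Corollary \ref{cor.main}. The numbers
\[
h=\sup_Q\HSL(R_Q)\quad\text{and}\quad\delta=\sup_Q(\dim R_Q-\depth R_Q)
\]
are finite. With $e=h(\delta+1)$, we have $(I^F)^{[p^e]}=I^{[p^e]}$ for every ideal $I$ generated by a regular sequence.
\end{corollary}
\begin{proof}
Finiteness follows from Theorem \ref{thm.pointwise} and Noetherian induction.

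Let $z_1,\dots,z_t$ be a regular sequence generating $I$, and put $W=H^t_I(R)$. This module is the increasing union of the modules $R/(z_1^m,\dots,z_t^m)$. In particular, $F^j[a/z_1\cdots z_t]=0$ if and only if $a^{p^j}\in I^{[p^j]}$. So it suffices to show that $F^e$ kills every $\eta\in W$ that is killed by some power of $F$.

Every associated prime $Q$ of $W$ has $\depth R_Q=t$. Since $H^j_I(R)=0$ for $j\ne t$, we also have $\Gamma_Q(W_Q)\cong H^t_{QR_Q}(R_Q)$, compatibly with Frobenius.

For $\eta\neq0$, let $c(\eta)$ be the least value of $\dim R_Q-t$ for $Q$ in the support of $R\eta$. Any $Q$ attaining this value is minimal in the support, hence associated to $W$. Thus $0\le c(\eta)\le\delta$. At such a prime, the image of $\eta$ lies in $\Gamma_Q(W_Q)$, so it is killed by $F^h$.

The support of $RF^h\eta$ is contained in that of $R\eta$. It follows that either $F^h\eta=0$ or $c(F^h\eta)>c(\eta)$. After $\delta+1$ steps we reach zero.
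\end{proof}

\section{Two examples}

We show that neither hypothesis of Theorem \ref{thm.pointwise} can be omitted.

\subsection{Failure of Nagata's criterion}
We pinch an affine line along an inseparable divisor. The field extension that we use is, up to a sign, that of \cite[Example 2.16]{EH08}. A pinching of the same shape appears in \cite{Anti26}.

Let $k$ be an algebraic closure of $\bF_p(\lambda_n,\mu_n\mid n\ge1)$, where the $\lambda_n$ and $\mu_n$ are indeterminates, and let $K=k(u,v)$. For each $n$, define generators $t_n,w_n$ of $K$ over $k$ by
\[
u=\lambda_n+t_n^pw_n,\qquad v=\mu_n+t_n^{p+1}w_n.
\]
Put $V_n=k[t_n,w_n]_{(t_n)}$ and $A=\bigcap_nV_n\supseteq k[u,v]$.

A nonzero polynomial in $k[u,v]$ vanishes at only finitely many of the points $(\lambda_n,\mu_n)$, so it is a unit in all but finitely many $V_n$. Thus $A$ is a Krull domain. The center $\q_n\subseteq A$ of $V_n$ contains $u-\lambda_n$, so the $\q_n$ are nonzero and pairwise comaximal. For a prime $\q$, the ring $A_\q$ is the intersection of those $V_n$ with $\q_n\subseteq\q$ \cite[Theorem 12.1]{Mat89}. It follows that $A$ is a Dedekind domain whose maximal ideals are the $\q_n$, and that $A_{\q_n}=V_n$.

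Now set
\[
g=x^{2p}+ux^p+v,\qquad B=A[x]/(g),\qquad R_0=A+gA[x],\qquad R=(1+gA[x])^{-1}R_0.
\]
Let $P\subseteq R$ be the extension of the ideal $gA[x]$ of $R_0$. Then $R/P=A$, and the maximal ideals of $R$ are the preimages $Q_n$ of the $\q_n$.

\begin{proposition}\label{prop.ex1}
The ring $R$ is a two-dimensional, locally excellent, Cohen--Macaulay domain, and its prime quotients are generically regular. The ring $R_P$ is $F$-injective, but no $R_{Q_n}$ is. Hence the $F$-injective locus of $R$ is not open.
\end{proposition}
\begin{proof}
The ring $R_0$ is free over the polynomial ring $A[g]$, with basis $1,gx,\dots,gx^{2p-1}$. So $R$ is Noetherian and Cohen--Macaulay of dimension two. Its local rings are essentially of finite type over $k$, hence excellent.

Both $R/P=A$ and $R_g$ are regular, the latter being a localization of $A[x]$. Since $P$ has height one, a prime $P'\neq0,P$ has nonzero image in $A$. It therefore lies in only finitely many $Q_n$. Thus $R/P'$ is semilocal of dimension at most one, and its generic point is open. This proves the first sentence.

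To compute local cohomology we use the sequence
\[
0\to R_0\to A[x]\to B/A\to0,
\]
which is compatible with Frobenius. The polynomial $g$ is irreducible over $K$, because it is linear in $v$. So $L=B\otimes_AK=k(u,x)$ is a field of degree $2p$ over $K$. Localizing at $P$ gives an exact sequence
\[
0\to L/K\to H^1_{PR_P}(R_P)\to H^1_{(g)}(K[x])\to0.
\]
Frobenius is injective on the right-hand term. For injectivity on $L/K$, we must check that $L^p\cap K=K^p$. In $\Omega_{L/k}$ we have $du\ne0$ and $dv=-x^p\,du$. So any $c\in L^p\cap K$ satisfies $\partial c/\partial u=x^p\,\partial c/\partial v$. Since $x^p\notin K$, both partial derivatives vanish, and $c\in K^p$. Hence $R_P$ is $F$-injective.

The local rings of $A[x]$ at the primes over $Q_n$ are regular of dimension two. So $H^1_{(t_n)}\big((B/A)\otimes_AV_n\big)$ embeds in $H^2_{Q_n}(R_{Q_n})$, compatibly with Frobenius. Let $z=x^2+\lambda_n^{1/p}x+\mu_n^{1/p}\in B$. The class $[z/t_n]$ is nonzero, because $x,x^2,\dots,x^{2p-1}$ is a basis of $B/A$. On the other hand,
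\[
z^p=-(u-\lambda_n)x^p-(v-\mu_n)=-t_n^p(w_nx^p+t_nw_n),
\]
so Frobenius kills this class.

The $F$-injective locus therefore meets $V(P)$ only in its generic point. That point is not open in $V(P)$, since $A$ has infinitely many maximal ideals.
\end{proof}

In this example $(\mathrm C_P)$ holds, so $(\mathrm I_P)$ cannot be dropped from Theorem \ref{thm.pointwise}.

\subsection{The Cohen--Macaulay hypothesis}
We use the following example of Schwede and Simpson \cite[Theorem 1.1, \S3.3.1 and Lemma 5.1]{SS26}. There is a local domain $(O,\n)$, essentially of finite type over $\bF_2(a)[s]_{(s)}$ and with residue field $\bF_2(a)$, that has these properties:
\begin{itemize}
\item $s$ is a nonzero element of $\n$, and $O$ is not $F$-injective;
\item $\overline O=O/sO$ is an $F$-injective domain. It is the local ring at the vertex of a cone over a product of two rational curves over $\bF_2(a)$.
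\end{itemize}
In particular, $\overline O$ and $O/\n$ are geometrically integral over $\bF_2$.

\begin{proposition}\label{prop.ex2}
There is a Noetherian ring $R$ of characteristic two with a prime $P$ such that $R_P$ is a DVR and $(\mathrm I_P)$ holds, but $R_Q$ fails to be $F$-injective for a dense set of primes $Q\in V(P)$.
\end{proposition}
\begin{proof}
Let $T$ be the tensor product over $\bF_2[s]_{(s)}$ of copies $(O_n,\n_n)$ of $O$, for $n\geq1$. Then $s$ is a nonzerodivisor on $T$, and $\overline T=T/sT$ is the tensor product of the $\overline O_n$ over $\bF_2$. Let $\Sigma=T\setminus\bigcup_n\n_nT$ and $A=\Sigma^{-1}\overline T$. By Hochster's construction \cite[Proposition 1]{Hoc73}, $A$ is a Noetherian domain with maximal ideals $\q_n=\n_nA$, and each nonzero element lies in only finitely many of them.

Let $R$ be the $s$-adic completion of $\Sigma^{-1}T$, and put $P=sR$. Then $R$ is Noetherian \cite[Tag 05GH]{Stacks}, $s$ is a nonzerodivisor on $R$, and $R/P=A$. So $R_P$ is a DVR.

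The preimages $Q_n$ of the $\q_n$ are dense in $V(P)$. The local map $O_n\to R_{Q_n}$ is flat modulo every power of $s$, hence flat by the local criterion \cite[Theorem 22.3]{Mat89}. By Theorem \ref{thm.DM}(a), $R_{Q_n}$ is not $F$-injective.

It remains to check $(\mathrm I_P)$. Let $B\supseteq A$ be a domain finite over $A$, and put $\overline T_m=\bigotimes_{n\le m}\overline O_n$. The finite extension $\Frac B/\Frac A$ is obtained by base change from a finite extension of $\Frac\overline T_m$ for some $m$. So there is a domain $B_m\supseteq\overline T_m$, finite over $\overline T_m$, such that $B'=B_m\otimes_{\overline T_m}A$ is a domain which agrees with $B$ after inverting a nonzero element of $A$. Choose $0\neq f\in\overline T_m$ with $(B_m)_f$ regular. We show that $B'_f$ is $F$-injective by localizing at each $\q_n$.

If $n\le m$, then $(B'_f)_{\q_n}$ is a localization of $(B_m)_f\otimes_{\bF_2}k'$ for some field $k'$, so it is regular. If $n>m$, then $\q_n$ contracts to zero in $\bigotimes_{j\neq n}\overline O_j$. So $B'_{\q_n}$ is a localization of $\overline O_n\otimes_{\bF_2}k'$ for some field $k'$. Since $\bF_2$ is perfect, this ring is $F$-injective by Theorem \ref{thm.DM}(b).
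\end{proof}

Thus $(\mathrm C_P)$ cannot be dropped from Theorem \ref{thm.pointwise} either. This example concerns a single prime. We do not decide whether the Cohen--Macaulay hypothesis can be dropped from Theorem \ref{thm.B}.

\begin{thebibliography}{KMVZ}

\bibitem[Anti26]{Anti26} \emph{Counterexamples to antinilpotence}, arXiv:2612.45027.

\bibitem[CH26]{CH26} Y. Chen and M. Hochster, \emph{Filtration theorems, Hilbert functions, and generic freeness}, arXiv:2610.41200.

\bibitem[DM23]{DM23} R. Datta and T. Murayama, \emph{Tate algebras and Frobenius non-splitting of excellent regular rings}, J. Eur. Math. Soc. 25 (2023).

\bibitem[DM24]{DM24} R. Datta and T. Murayama, \emph{Permanence properties of $F$-injectivity}, Math. Res. Lett. 31 (2024); arXiv:1906.11399.

\bibitem[DeM97]{DeM97} D. Delfino and T. Marley, \emph{Cofinite modules and local cohomology}, J. Pure Appl. Algebra 121 (1997).

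\bibitem[EH08]{EH08} F. Enescu and M. Hochster, \emph{The Frobenius structure of local cohomology}, Algebra Number Theory 2 (2008).

\bibitem[Fed83]{Fed83} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983).

\bibitem[GM78]{GM78} S. Greco and M. G. Marinari, \emph{Nagata's criterion and openness of loci for Gorenstein and complete intersection}, Math. Z. 160 (1978).

\bibitem[HS77]{HS77} R. Hartshorne and R. Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. 105 (1977).

\bibitem[Hoc73]{Hoc73} M. Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. 40 (1973).

\bibitem[HR76]{HR76} M. Hochster and J. L. Roberts, \emph{The purity of the Frobenius and local cohomology}, Adv. Math. 21 (1976).

\bibitem[HY25]{HY25} M. Hochster and Y. Yao, \emph{Generic local duality and purity exponents}, arXiv:2503.02830.

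\bibitem[HQ21]{HQ21} D. T. Huong and P. H. Quy, \emph{Frobenius test exponent for ideals generated by filter regular sequences}, arXiv:2101.00475.

\bibitem[KMVZ]{KMVZ} M. Katzman, S. Murru, J. D. V\'elez and W. Zhang, \emph{Global parameter test ideals}, arXiv:1607.01947.

\bibitem[KS06]{KS06} M. Katzman and R. Y. Sharp, \emph{Uniform behaviour of the Frobenius closures of ideals generated by regular sequences}, J. Algebra 295 (2006).

\bibitem[LM25]{LM25} S. Lyu and C. Meng, \emph{Uniform bounds in excellent $\mathbf F_p$-algebras and applications to semi-continuity}, arXiv:2503.13846.

\bibitem[Lyu97]{Lyu97} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997).

\bibitem[Mat89]{Mat89} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem[Mel05]{Mel05} L. Melkersson, \emph{Modules cofinite with respect to an ideal}, J. Algebra 285 (2005).

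\bibitem[Mur21]{Mur21} T. Murayama, \emph{The gamma construction and asymptotic invariants of line bundles over arbitrary fields}, Nagoya Math. J. 242 (2021).

\bibitem[Mrr13]{Mrr13} S. Murru, \emph{On the upper semi-continuity of HSL numbers}, arXiv:1302.1124.

\bibitem[QS17]{QS17} P. H. Quy and K. Shimomoto, \emph{$F$-injectivity and Frobenius closure of ideals in Noetherian rings of characteristic $p>0$}, Adv. Math. 313 (2017).

\bibitem[Sch09]{Sch09} K. Schwede, \emph{$F$-injective singularities are Du Bois}, Amer. J. Math. 131 (2009).

\bibitem[SS26]{SS26} K. Schwede and A. Simpson, \emph{$F$-injectivity does not deform}, arXiv:2608.15470.

\bibitem[Sha07]{Sha07} R. Y. Sharp, \emph{On the Hartshorne--Speiser--Lyubeznik theorem about Artinian modules with a Frobenius action}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[Smi18]{Smi18} K. E. Smith, \emph{Local cohomology and base change}, J. Algebra 496 (2018).

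\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Wei94]{Wei94} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
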